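\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Rd}{\mathbb R_+^d}
\newcommand{\cA}{\mathcal A}
\newcommand{\un}{\mathbf 1}
\newcommand{\fin}{\hfill$\Box$\medskip}

\begin{document}

\begin{center}
{\LARGE\bf On the critical affine recursion on $\mathbb R_+^d$:\\[2mm] a short proof by a drift identity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{4mm}
\centerline{\bf\small Abstract}
\smallskip

Let $X_{n+1}=A_{n+1}X_n+B_{n+1}$, where the pairs $(A_n,B_n)$ are i.i.d., have nonnegative entries, and the Lyapunov exponent of the matrices $A_n$ is $0$. When the entries in each row of $A_n$ are comparable, S.~Brofferio, M.~Peign\'e and C.~Pham proved that this chain is conservative and has a unique invariant Radon measure, which is infinite and has a slowly varying tail. We give a short proof of their theorem. One identity of Tanaka type yields conservativity, existence and both tail bounds; uniqueness then follows from Hopf's ergodic theorem. No fluctuation, spectral or renewal theory is used. Logarithmic moments of order $2$ suffice, no irreducibility is needed, and the slowly varying function may be taken constant.

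\medskip
\noindent AMS classification: 60J05, 60B20, 37H15.

\section{Introduction}

The recursion $X_{n+1}=A_{n+1}X_n+B_{n+1}$ with i.i.d.\ coefficients is best understood when the products $A_n\cdots A_1$ decay exponentially; see the book \cite{BDM}. In the critical case, where their exponential growth rate is $0$, the stationary law is replaced by an infinite invariant measure. On the real line, this measure was studied by M.~Babillot, P.~Bougerol \& L.~Elie \cite{BBE}, who derived its uniqueness from the ``local contractivity'' of the trajectories.

S.~Brofferio, M.~Peign\'e \& C.~Pham \cite{BPP} extended these results to a class of nonnegative matrices. Their proof of conservativity uses ladder times, whose tail is controlled by an adaptation of the conditioned limit theorems of \cite{Pham}. Existence and uniqueness come from the general theory of \cite{PW}, and infiniteness of the mass from \cite{BP}. The tail estimate requires a separate study of superharmonic functions on a semigroup of matrices.

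Since then, R.~Aoun, S.~Brofferio \& M.~Peign\'e have proved recurrence for wider classes of matrices, again through ladder times \cite{ABP1}, and uniqueness for strongly irreducible and proximal invertible matrices \cite{ABP2}. I.~Grama, S.~Mentemeier \& H.~Xiao \cite{GMX} have combined the theorem of \cite{BPP} with renewal theory for centered Markov walks. Under stronger assumptions (positive entries, power moments, non-arithmeticity), they show that the slowly varying function of \cite{BPP} is bounded, and they obtain directional estimates which we do not consider. The purpose of this note is to prove the whole theorem of \cite{BPP} by elementary means.

\medskip
We first fix the notation. For $x\in\mathbb R^d$, put $|x|=\sum_i|x_i|$; this norm is additive on the cone $\Rd$. Let $(e_j)$ be the canonical basis and $\mathcal S$ the set of nonnegative $d\times d$ matrices with no zero column. For $A\in\mathcal S$, put
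\[
v(A)=\min_j|Ae_j|,\qquad \|A\|=\max_j|Ae_j|,\qquad \mathfrak n(A)=\max\bigl(1/v(A),\|A\|\bigr)\geq1 .
\]
Fix $0<\delta\leq1$, and let $\mathcal S_\delta$ be the set of $A\in\mathcal S$ such that $A(i,j)\geq\delta A(i,k)$ for all $i,j,k$.

Let $(A_n,B_n)_{n\geq1}$ be i.i.d.\ with values in $\mathcal S\times\Rd$. We realize them as the coordinates of a product space $(\Omega,\Pp)$, with shift $\theta$. Write $A_{n,k}=A_n\cdots A_k$, with $A_{n,k}=I$ if $k>n$. The chain started at $x\in\Rd$ is
\[
X_n^x=A_{n,1}x+X_n^0,\qquad X_n^0=\sum_{k=1}^nA_{n,k+1}B_k .
\]
Its transition operator $Pf(x)=\E f(X_1^x)$ preserves bounded continuous functions. A measure $m$ on $\Rd$ is {\it Radon} if it is finite on compact sets, and {\it invariant} if $mP=m$.

\medskip
\noindent{\bf Hypotheses C}

\noindent{\bf C1-} $\E[(\ln\mathfrak n(A_1))^2]<+\infty$ {\it and} $\E[(\ln^+|B_1|)^2]<+\infty$.

\noindent{\bf C2-} $\Pp(A_1\in\mathcal S_\delta)=1$.

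\noindent{\bf C3-} $\lim_n\frac1n\E\ln\|A_{n,1}\|=0$.

\noindent{\bf C4-} $\Pp(v(A_1)>1)>0$ {\it and} $\Pp(B_1\neq0)>0$.

\begin{theo}\label{main}
Under hypotheses {\bf C}, the chain is conservative: $\liminf_n|X_n^x|<+\infty$ a.s., for each $x\in\Rd$. Moreover,
\begin{enumerate}
\item[{\rm(a)}] it has a nonzero invariant Radon measure $m$, unique up to a positive factor;
\item[{\rm(b)}] $m(\Rd)=+\infty$;
\item[{\rm(c)}] there are constants $0<a<b$ and $0<c_1\leq c_2$ such that, for all $t\geq1$,
\[
c_1\leq m\{x\in\Rd\mid ta\leq|x|\leq tb\}\leq c_2 .
\]
\end{enumerate}
\end{theo}

Hypotheses {\bf C} follow from the hypotheses {\bf A}$(\delta)$ and {\bf B}$(\delta)$ of \cite{BPP}, which ask for moments of order $2+\delta$ and also contain an irreducibility condition. Thus Theorem \ref{main} contains \cite[Theorem 1.1]{BPP}, with the slowly varying function $L\equiv c_1$.\footnote{The arXiv statement of that theorem reads ``$t>0$'', but the range proved there (Proposition 4.1) and quoted in \cite{GMX} is $t\geq1$. No positive lower bound can hold in general for small $t$: if $|B_1|\geq1$ a.s., then $m\{|x|<1\}=0$. If $L$ is allowed to vanish near $0$, the range $t<1$ is covered by taking $L(t)$ equal to the mass of the annulus.}

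The idea is to measure the size of $x$ by a function $H(x)=\ln(1+|x|)+O(1)$ for which $H(X_n)$ is a submartingale, with a drift that is summable over the levels of $H$. We then apply $P$ to the compactly supported functions $(k-H)^+$. The resulting identity (Proposition \ref{key}) is used in two ways. Summed over $k$, it gives conservativity. Integrated against a measure, it gives the bounds on annuli and the existence of $m$.

The ingredients have classical sources. The function $V$ of Lemma \ref{gauge} is an invariant functional in the sense of V.~Protasov \cite{Pr}. Drift criteria for chains with asymptotically zero drift go back to J.~Lamperti \cite{La}, and test functions are a standard way to estimate their Green and invariant measures \cite{DKW}. The passage from recurrence to an invariant measure is also standard \cite{Lin}. For uniqueness we follow the scheme of \cite{BBE,PW}, which the upper bound on annuli allows us to shorten. Everything we need from these works is proved below. Apart from textbook analysis and probability, we quote only Hopf's ratio ergodic theorem.

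\section{Products of random matrices and a drift identity}

\subsection{On an invariant functional}

A matrix $A\in\mathcal S$ lies in $\mathcal S_\delta$ when $Ae_j\geq\delta Ae_k$ coordinatewise for all $j,k$. This condition is preserved under left multiplication by $\mathcal S$, so $\mathcal S_\delta$ is a semigroup. Since $|Ax|=\sum_jx_j|Ae_j|$ on $\Rd$, we have
\begin{equation}\label{norms}
\delta\|A\|\,|x|\leq v(A)|x|\leq|Ax|\leq\|A\|\,|x|\qquad(A\in\mathcal S_\delta\cup\{I\},\ x\in\Rd).
\end{equation}
Taking $x=A'e_j$ gives $v(AA')\geq v(A)v(A')$ and $\delta\|A\|\|A'\|\leq\|AA'\|\leq\|A\|\|A'\|$ on $\mathcal S_\delta$. In particular $\mathfrak n$ is submultiplicative.

\begin{lemma}\label{gauge}
There is a continuous function $V$ on $\Rd$ such that, for all $x,y\in\Rd$,
\begin{equation}\label{V}
\delta|x|\leq V(x)\leq\delta^{-1}|x|,\qquad V(x)\leq V(x+y)\leq V(x)+\delta^{-2}|y|,
\end{equation}
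and $\E\ln V(A_1x)=\ln V(x)$ whenever $x\neq0$.
\end{lemma}

\noindent{\bf Proof.} The numbers $u_n=\E\ln\|A_{n,1}\|$ are finite and satisfy $k(u_n+\ln\delta)\leq u_{kn}\leq ku_n$. Divide by $k$ and let $k\to+\infty$; by {\bf C3}, we get $0\leq u_n\leq\ln(1/\delta)$. Hence, by (\ref{norms}), the functions $h_n(x)=\E\ln|A_{n,1}x|$ satisfy, for $x\in\Rd\setminus\{0\}$ and $y\in\Rd$,
\begin{equation}\label{hn}
\bigl|h_n(x)-\ln|x|\bigr|\leq\ln\frac1\delta,\qquad 0\leq h_n(x+y)-h_n(x)\leq\ln\Bigl(1+\frac{|y|}{\delta|x|}\Bigr).
\end{equation}
Comparing $x$ and $x'$ with their coordinatewise maximum gives $h_n(x')-h_n(x)\leq|x'-x|/(\delta|x|)$. By Ascoli's theorem, a subsequence of the means $\bar h_n=(h_1+\dots+h_n)/n$ therefore converges on $\Rd\setminus\{0\}$ to a continuous function $h$, which also satisfies (\ref{hn}). As $\E h_n(A_1x)=h_{n+1}(x)$,
\[
\E\bar h_n(A_1x)-\bar h_n(x)=\frac{h_{n+1}(x)-h_1(x)}n\longrightarrow0,
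\]
so $\E h(A_1x)=h(x)$ by dominated convergence. Put $V=e^h$ and $V(0)=0$. Then (\ref{V}) follows by exponentiating (\ref{hn}). \fin

\subsection{On grouping the steps}

Put $M=e^2/\delta^2$. We claim that it suffices to prove Theorem \ref{main} when
\begin{equation}\label{expand}
p:=\Pp\bigl(v(A_1)\geq M,\ |B_1|\geq M\bigr)>0 .
\end{equation}
Indeed, $(X_{Nn})_{n\geq0}$ is the affine recursion driven by the law of $(A_{N,1},X_N^0)$. This law satisfies {\bf C2} and {\bf C3}. It satisfies {\bf C1} because $\mathfrak n(A_{N,1})$ and $1+|X_N^0|$ are at most $\prod_{k\leq N}\mathfrak n(A_k)(1+|B_k|)$. By {\bf C4}, there is $\varepsilon>0$ such that, for every $N$, the event
\[
v(A_1)\geq\varepsilon,\qquad|B_1|\geq\varepsilon,\qquad v(A_k)\geq1+\varepsilon\quad(2\leq k\leq N)
\]
has positive probability. On this event, $v(A_{N,1})$ and $|X_N^0|$ are at least $\varepsilon(1+\varepsilon)^{N-1}$. So, for $N$ large, the new law satisfies (\ref{expand}), hence also {\bf C4}.

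Suppose the theorem holds for this law, with invariant measure $m$. Then $(X_n)$ is conservative, and every $P$-invariant Radon measure is $P^N$-invariant, hence a multiple of $m$. It remains to exhibit a nonzero one, and we take $\sum_{j=0}^{N-1}mP^j$. To see that it is Radon, choose a bounded continuous $f>0$ with $m(f)<+\infty$; then $P^{N-j}f$ is continuous, positive and $mP^j$-integrable. This proves the claim.

\medskip
\noindent{\bf In the rest of the paper, we assume {\bf C} and (\ref{expand}).}

\subsection{On the drift of the chain}

Set $H=\ln(1+V)$. This function is continuous, nonnegative, vanishes at $0$ and satisfies
\begin{equation}\label{H}
\delta(1+|x|)\leq e^{H(x)}\leq\delta^{-1}(1+|x|).
\end{equation}
For integers $k\geq1$, define
\[
\cA_k=\{k-1\leq H<k\}\qquad\text{and}\qquad\psi_k=(k-H)^+ .
\]
The ``annuli'' $\cA_k$ are bounded and partition $\Rd$. The functions $\psi_k$ are continuous with compact support. The following identity is a discrete form of Tanaka's formula.

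\begin{prop}\label{key}
There are a nonincreasing function $r:\mathbb R_+\to(0,+\infty)$ with $\sum_{j\geq0}r(j)<+\infty$ and Borel functions $D,J_1,J_2,\dots$ on $\Rd$ such that, for every $k\geq1$,
\begin{equation}\label{tanaka}
P\psi_k+D\,\un_{[H<k]}=\psi_k+J_k,
\end{equation}
\begin{equation}\label{bounds}
0\leq D\leq r(H),\qquad p\,\un_{\cA_k}\leq J_k\leq r(|H-k|).
\end{equation}
\end{prop}

\noindent{\bf Proof.} Put
\[
\beta=1+\delta^{-2}|B_1|,\qquad Z=\ln\bigl(\delta^{-2}\,\mathfrak n(A_1)\,\beta\bigr)\geq0,\qquad r(s)=\E\ln(1+e^{Z-s}).
\]
By {\bf C1}, the nonincreasing function $r$ is finite, and it is summable because
\[
\int_0^{+\infty}r(s)\,{\rm d}s=\E\int_{-\infty}^Z\ln(1+e^u)\,{\rm d}u\leq\E(1+Z+Z^2)<+\infty .
\]

\noindent\underline{{\bf Step 1.} The drift $D$.} Fix $x$ and let $\Delta=H(X_1^x)-H(x)$. Put $\rho=V(A_1x)/V(x)$, with $\rho=1$ if $x=0$. Lemma \ref{gauge} and (\ref{norms}) give $\E\ln\rho=0$, $\ |\ln\rho|+\ln\beta\leq Z$ and
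\begin{equation}\label{sandwich}
\frac{1+\rho V(x)}{1+V(x)}\leq e^\Delta\leq\frac{\beta+\rho V(x)}{1+V(x)} .
\end{equation}
In particular $\min(1,\rho)\leq e^\Delta\leq\max(\beta,\rho)$, so $|\Delta|\leq Z$. Define $D(x)=\E\Delta$. The function $s\mapsto\ln(1+e^sV(x))$ is convex, so the left inequality in (\ref{sandwich}) and Jensen's inequality give $D(x)\geq0$. The right inequality gives
\[
e^\Delta\leq\rho+\beta e^{-H(x)}\leq\rho\,(1+e^{Z-H(x)}).
\]
Taking logarithms and expectations, we get $D(x)\leq r(H(x))$.

\smallskip
\noindent\underline{{\bf Step 2.} The overshoot $J_k$.} Define
\[
J_k(x)=\begin{cases}\E\bigl[(H(X_1^x)-k)^+\bigr]&\text{if }H(x)<k,\\[1mm] \E\bigl[(k-H(X_1^x))^+\bigr]&\text{if }H(x)\geq k.\end{cases}
\]
Identity (\ref{tanaka}) is the definition of $J_k(x)$ when $H(x)\geq k$. When $H(x)<k$, it follows from $(k-s)^+=k-s+(s-k)^+$ with $s=H(X_1^x)$. In both cases, $|\Delta|\leq Z$ yields
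\[
J_k(x)\leq\E\bigl[(Z-|H(x)-k|)^+\bigr]\leq r(|H(x)-k|).
\]
Finally, on the event in (\ref{expand}) we have $1+|X_1^x|\geq M(1+|x|)$, so $\Delta\geq2$ by (\ref{H}). If $x\in\cA_k$, then $H(X_1^x)\geq k+1$ on this event, and $J_k(x)\geq p$. \fin

\section{Conservativity, existence and uniqueness}

\subsection{On the conservativity of the chain}

Consider the function
\[
F=\sum_{k\geq1}\frac{\min(H,k)}{k(k+1)} .
\]
It satisfies $0\leq F\leq H$, and $F(x)\to+\infty$ as $|x|\to+\infty$. Since $\min(H,k)=k-\psi_k$, Proposition \ref{key} shows that, on $\cA_j$,
\[
PF-F=\sum_{k\geq1}\frac{D\,\un_{[H<k]}-J_k}{k(k+1)}\leq\frac{r(j-1)}j-\frac p{j(j+1)} .
\]
As $r$ is nonincreasing and summable, $jr(j)\to0$. Hence $PF\leq F$ outside some compact set $K_0$.

Fix $x$. For $\ell\geq0$, let $\tau_\ell=\inf\{n\geq\ell\mid X_n^x\in K_0\}$. Then $(F(X^x_{n\wedge\tau_\ell}))_{n\geq\ell}$ is a nonnegative supermartingale, so it is a.s.\ bounded. Thus the event $[\tau_\ell=+\infty,\ |X_n^x|\to+\infty]$ is null. The union of these events over $\ell$ is $[|X_n^x|\to+\infty]$, so the chain is conservative. \fin

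\subsection{On the mass of the annuli}

The next bound applies both to invariant measures and to truncated Green measures.

\begin{lemma}\label{upper}
There are a compact set $K\ni0$ and a constant $\kappa$ with the following property. If a Radon measure $\nu$ satisfies $\nu(P\psi_k)\leq\nu(\psi_k)$ for all $k\geq1$, then $\nu(\cA_k)\leq\kappa\,\nu(K)$ for all $k\geq1$.
\end{lemma}

\noindent{\bf Proof.} Integrate (\ref{tanaka}) against $\nu$. Since $\nu(\psi_k)<+\infty$, we obtain from (\ref{bounds})
\[
p\,\nu(\cA_k)\leq\nu(J_k)\leq\nu(D\,\un_{[H<k]})\leq\sum_{j=1}^kr(j-1)\,\nu(\cA_j).
\]
Choose $\ell\geq1$ with $\sum_{j\geq\ell}r(j)\leq p/2$, and put $K=\{H\leq\ell\}$. The finite numbers $s_n=\max_{k\leq n}\nu(\cA_k)$ then satisfy $p\,s_n\leq r(0)\nu(K)+\frac p2s_n$. The lemma follows with $\kappa=2r(0)/p$. \fin

\subsection{On local contractivity}

Put $\phi(x)=1/(1+|x|)$. The argument for the next lemma is that of \cite[Lemma 3.2]{BPP}, where it is attributed to \cite{BB}. Here we deduce its input from conservativity.

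\begin{lemma}\label{contract}
Almost surely, $\|A_{n,1}\|\,\phi(X_n^0)\to0$.
\end{lemma}

\noindent{\bf Proof.} By (\ref{norms}) and submultiplicativity,
\[
\frac{|X_n^0|}{\|A_{n,1}\|}\geq\delta\sum_{k=1}^n\frac{\|A_{n,k+1}\|\,|B_k|}{\|A_{n,1}\|}\geq\delta\sum_{k=1}^n\frac{|B_k|}{\|A_k\|\,\|A_{k-1,1}\|},
\]
so it suffices to show that the last series diverges a.s. Choose $\varepsilon>0$ with $q=\Pp(|B_1|\geq\varepsilon\|A_1\|)>0$. For an integer $\ell\geq1$, the event
\[
E_k^\ell=\bigl[\,\|A_{k-1,1}\|\leq\ell,\ |B_k|\geq\varepsilon\|A_k\|\,\bigr]
\]
has conditional probability $q\un_{[\|A_{k-1,1}\|\leq\ell]}$ given the first $k-1$ steps. Since $\delta\|A_{n,1}\|\leq|X_n^{e_1}|$, conservativity shows that, a.s., these conditional probabilities have an infinite sum for some $\ell$. By L\'evy's conditional Borel--Cantelli lemma, there is a.s.\ an $\ell$ such that $E_k^\ell$ occurs for infinitely many $k$. Each such $k$ contributes at least $\varepsilon/\ell$ to the series. \fin

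\subsection{Proof of Theorem \ref{main} (a)}

\noindent\underline{{\bf Step 1.} Existence.} Let $\nu_n=\sum_{i=0}^{n-1}\Pp(X_i^0\in\cdot)$. For any bounded Borel function $f$,
\begin{equation}\label{green}
\nu_n(Pf)-\nu_n(f)=\E f(X_n^0)-f(0).
\end{equation}
Each $\psi_k$ attains its maximum at $0$, so Lemma \ref{upper} applies to $\nu_n$. It follows that $\nu_n(K)\to+\infty$. Otherwise $(X_n^0)$ would a.s.\ visit each annulus finitely often, contrary to conservativity.

The measures $m_n=\nu_n/\nu_n(K)$ give mass at most $\kappa$ to each annulus. Along a subsequence, they converge vaguely to a Radon measure $m$, and $m(K)\geq1$ since $K$ is compact.

Let $f\geq0$ be continuous with compact support, and choose $k$ with $f\leq\psi_k$. On $\{H\geq k\}$ we have $Pf\leq P\psi_k=J_k\leq r(H-k)$. Hence, for every $n$ and every integer $R\geq0$,
\[
m_n\bigl(\un_{[H\geq k+R]}\,Pf\bigr)\leq\kappa\sum_{i\geq R}r(i).
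\]
The right side tends to $0$ as $R\to+\infty$, and $Pf$ is continuous. So $m_n(Pf)\to m(Pf)$ along the subsequence. Dividing (\ref{green}) by $\nu_n(K)$ and passing to the limit gives $m(Pf)=m(f)$. Thus $m$ is invariant.

\medskip
\noindent\underline{{\bf Step 2.} Uniqueness.} We use Hopf's ratio ergodic theorem (see \cite{KK} for a short proof):

\smallskip
{\it Let $T$ be a measure preserving map of a $\sigma$-finite space $(E,\lambda)$. Let $f,g\in L^1(\lambda)$, with $g>0$ and $\sum_ig\circ T^i=+\infty$ a.e. Then $\sum_{i<n}f\circ T^i\big/\sum_{i<n}g\circ T^i$ converges a.e., and its limit $Q$ satisfies $\int Qg\,{\rm d}\lambda=\int f\,{\rm d}\lambda$.}

\smallskip
Fix a Lipschitz function $f$ on $\Rd$ with compact support. Put
\[
S_n^xf=\sum_{i=0}^{n-1}f(X_i^x)\qquad\text{and}\qquad Q(x,\omega)=\limsup_{n\to+\infty}\frac{S_n^xf(\omega)}{S_n^x\phi(\omega)} .
\]
These ratios are bounded, because $f/\phi$ is. There is a constant $C$ such that, for $g=f$ and for $g=\phi$,
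\[
|g(z+y)-g(z)|\leq C\,|y|\,\phi(z)^2\qquad(y,z\in\Rd).
\]
Indeed, the left side equals $|y|\phi(z)\phi(z+y)$ for $g=\phi$, and it vanishes for $g=f$ once $|z|$ is large. Taking $z=X_i^0$ and $y=A_{i,1}x$, we get
\[
|g(X_i^x)-g(X_i^0)|\leq C\,|x|\,\bigl(\|A_{i,1}\|\phi(X_i^0)\bigr)\,\phi(X_i^0).
\]
By conservativity and Lemma \ref{contract}, there is an event $\Omega_0$ of probability $1$ on which $S_n^0\phi\to+\infty$ and $\|A_{i,1}\|\phi(X_i^0)\to0$. On $\Omega_0$, for all $x$ at once, we thus have $S_n^xg=S_n^0g+o(S_n^0\phi)$, and so $Q(x,\omega)=Q(0,\omega)$. Removing the first term of both sums, we find for $\omega\in\Omega_0\cap\theta^{-1}\Omega_0$
\[
Q(0,\omega)=Q(B_1(\omega),\theta\omega)=Q(0,\theta\omega).
\]
The shift is ergodic, so there is a constant $c(f)$ such that, a.s., $Q(x,\omega)=c(f)$ for all $x$.

Now let $m$ be any nonzero invariant Radon measure. Since $\phi\leq\delta^{-1}e^{-H}$, Lemma \ref{upper} gives $0<m(\phi)<+\infty$. The map $T(x,\omega)=(X_1^x(\omega),\theta\omega)$ preserves $m\otimes\Pp$, and Hopf's theorem yields
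\[
m(f)=c(f)\,m(\phi).
\]
The constants $c(f)$ were defined without reference to $m$. Hence they determine $m/m(\phi)$. \fin

\section{The tail of the invariant measure}

We now prove assertions (b) and (c) of Theorem \ref{main}. Since $m(P\psi_k)=m(\psi_k)<+\infty$, identity (\ref{tanaka}) gives
\[
m(J_k)=m(D\,\un_{[H<k]}).
\]
As $D\geq0$, this quantity is nondecreasing in $k$. Choose $k_0$ with $\alpha:=p\,m(\cA_{k_0})>0$. By (\ref{bounds}) and Lemma \ref{upper}, for all integers $k\geq k_0$ and $R\geq1$,
\[
\alpha\leq m(J_{k_0})\leq m(J_k)\leq r(0)\,m\{k-R\leq H<k+R\}+2\kappa\,m(K)\sum_{i\geq R}r(i).
\]
Fix $R$ so that the last term is at most $\alpha/2$, and put $c_1=\alpha/(2r(0))$. Then
\begin{equation}\label{lower}
m\{k-R\leq H<k+R\}\geq c_1\qquad\text{for all }k\geq k_0 .
\end{equation}
Infinitely many of these sets are pairwise disjoint, which proves (b).

Given $t\geq1$, take $k=\lceil\ln t\rceil+k_0+R$. On the set in (\ref{lower}), the function $V=e^H-1$ lies between $et-1\geq t$ and $te^{k_0+2R+1}$. By (\ref{V}), this set is contained in $\{ta\leq|x|\leq tb\}$, where
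\[
a=\delta\qquad\text{and}\qquad b=\delta^{-1}e^{k_0+2R+1}.
\]
This is the lower bound in (c).

Finally, on $\{ta\leq|x|\leq tb\}$ the function $H$ takes its values in $[\ln(1+\delta at),\ln(1+bt/\delta)]$. This interval has length at most $w=\ln(b/(a\delta^2))$, so the set meets at most $w+2$ of the annuli $\cA_j$. Lemma \ref{upper} gives the upper bound in (c), with $c_2=(w+2)\,\kappa\,m(K)$. \fin

\end{document}
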